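# The discrepancy of k permutations: a proof of Franks's conjecture and sharp average bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $3\le k\le n$ we construct $k$ permutations of an $n$-element set whose prefixes have discrepancy $\Omega\big(\frac{\sqrt{\log k}}{\log\log k}\log n\big)$. This proves Franks's conjecture that the coefficient of $\log n$ tends to infinity with $k$. We also construct $k$ permutations for which every colouring leaves a constant fraction of all prefixes with imbalance $\Omega(\sqrt{k\log(2n/k)})$. This determines the worst-case root-mean-squared discrepancy, up to an absolute constant factor, for all $3\le k\le n$.

## 1. Introduction

Logarithms are to base 2, and $c,C$ denote positive absolute constants that may change from line to line. We regard a permutation as a linear order and call its initial segments *prefixes*. For a colouring $\chi$ with values $\pm1$, put $\chi(P)=\sum_{x\in P}\chi(x)$.

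A family of $k$ permutations of an $n$-element set has $kn$ nonempty prefixes $P$, counted with multiplicity. Maximizing over all such families, define
$$D_k(n)=\max\ \min_\chi\ \max_P|\chi(P)|,\qquad 
D_{k,p}(n)=\max\ \min_\chi\Big(\frac1{kn}\sum_P|\chi(P)|^p\Big)^{1/p}.$$
The case $p=2$ is the root-mean-squared discrepancy. The function $D_k(n)$ is nondecreasing in $k$. It is also nondecreasing in $n$, since new elements can be appended to every order.

### Previous results

Bohus [2] proved $D_k(n)=O(k\log n)$. Spencer, Srinivasan and Tetali [15] improved this to $O(\sqrt k\log n)$.

Newman and Nikolov [11, 12] disproved Beck's three permutations conjecture by showing $D_3(n)=\Omega(\log n)$. Hadamard set systems give $D_k(n)=\Omega(\sqrt k)$ for $k\le n$, because any set is a prefix of some order. To my knowledge, the best lower bound until now was therefore
$$D_k(n)=\Omega(\sqrt k+\log n).\tag{1}$$
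See [1, §2.3] for a recent account of the problem.

Franks [4] simplified the proof of Newman and Nikolov and proved an $\Omega(\sqrt{\log n})$ lower bound on the root-mean-squared discrepancy of six permutations. He recorded the upper bound $D_{k,2}(n)=O(\sqrt{k\log n})$. He also conjectured [4, Conjecture 1.3] that $D_k(n)=\Omega(f(k)\log n)$ for some function $f(k)\to\infty$.

### New results

**Theorem 1.** *For all $3\le k\le n$,*
$$D_k(n)\ \ge\ c\,\frac{\sqrt{\log k}}{\log\log k}\,\log n .$$
*In particular, Franks's conjecture is true.*

**Theorem 2.** *Let $3\le k\le n$.*

*(a) There are $k$ permutations of an $n$-element set such that, for every colouring $\chi$, at least $ckn$ of their prefixes satisfy $|\chi(P)|\ge c\sqrt{k\log(2n/k)}$.*

*(b) For every $0<p<\infty$, with implied constants depending only on $p$,*
$$D_{k,p}(n)=\Theta_p\big(\sqrt{k\log(2n/k)}\big).$$

The new part of Theorem 2 is the lower bound. The upper bound uses a standard method, and we include its proof. Together, the theorems give
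$$D_k(n)=\Omega\Big(\sqrt{k\log(2n/k)}+\frac{\sqrt{\log k}}{\log\log k}\log n\Big).$$
This exceeds (1) by an unbounded factor whenever $k\to\infty$ and $n/k\to\infty$. We do not close the remaining gap to the upper bound $O(\sqrt k\log n)$ for $D_k(n)$.

### The idea behind Theorem 1

A recursive construction with branching factor $M$ has about $\log n/\log M$ levels. As Franks observed, it suffices to gain much more than $\log M$ at each level. Section 2 reduces this to finding a matrix with $M$ rows and discrepancy much larger than $\log M$ that is a combination of greater-than matrices with bounded total weight.

The spectrum of a greater-than matrix has logarithmically many scales. Each contributes equally to the trace norm, but a determinant cannot add up these contributions, because the singular values at different scales have different sizes.

The main step, in Section 3, averages signed and reordered greater-than matrices so that all the scales acquire singular values of the *same* size. It was suggested by finite-field Kakeya constructions, in which a family of lines has small slices; see [14]. Section 4 converts the resulting large determinant into large discrepancy.

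## 2. From threshold matrices to permutations

A *threshold matrix*, with finite row set $X$ and column set $Y$, is a matrix
$$T(x,y)=\mathbf 1[f(x)>g(y)],\qquad f:X\to\mathbb R,\quad g:Y\to\mathbb R.$$
Every matrix with one entry equal to 1 and all others zero is a threshold matrix. Hence
$$\nu(A)=\min\Big\{\sum_j|c_j| : A=\sum_jc_jT_j,\ \text{each }T_j\text{ a threshold matrix}\Big\}$$
defines a norm on real $X\times Y$ matrices. This is a linear program with $|X||Y|$ equality constraints, so it has an optimal solution with at most $|X||Y|$ nonzero terms. Passing to a submatrix does not increase $\nu$.

**Lemma 3.** *Let $\alpha:X'\to X$, $\beta:Y'\to Y$, $\sigma:X'\to\{\pm1\}$ and $\tau:Y'\to\{\pm1\}$ be random maps with any joint distribution. If*
$$A'(x,y)=\mathbb E\big[\sigma(x)\tau(y)A(\alpha(x),\beta(y))\big],$$
*then $\nu(A')\le4\nu(A)$.*

*Proof.* By the triangle inequality it suffices to treat fixed maps and a threshold matrix $A$, and to show $\nu(A')\le4$. The matrix $A(\alpha(x),\beta(y))$ is a threshold matrix. Setting rows or columns to zero preserves this property: lower the corresponding values of $f$, or raise those of $g$. Splitting the rows by $\sigma$ and the columns by $\tau$ therefore writes $A'$ as a signed sum of four threshold matrices. ∎

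Write $\operatorname{disc}(A)=\min_{\chi\in\{\pm1\}^Y}\|A\chi\|_\infty$.

**Lemma 4.** *Let $A$ be a nonzero $M\times N$ matrix such that the negative of every row is also a row. Then, for every integer $t\ge1$,*
$$D_{2MN}(NM^t)\ge\frac{t\operatorname{disc}(A)}{2\nu(A)}.$$

*Proof.* Take $X$ and $Y$ to be disjoint. Write $A=\sum_jc_jT_j$ with at most $MN$ terms and $\sum_j|c_j|=\nu(A)$.

For each $j$, choose a linear order $<_j$ on $X\cup Y$ such that $y<_jx$ exactly when $T_j(x,y)=1$. To obtain it, sort by the values of $f$ and $g$, putting rows first in a tie. Let $<'_j$ be the order obtained from $<_j$ by moving all of $Y$ to the end.

The ground set consists of the words $vy$, where $v$ is a word over $X$ of length less than $t$ and $y\in Y$. Since $M\ge2$, there are at most $NM^t$ such words. Each of $<_j$ and $<'_j$ induces a lexicographic order on them. These are our at most $2MN$ permutations.

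For $w\in X^t$, let $P_j(w)$ and $P'_j(w)$ be the sets of ground elements that lexicographically precede $w$ under $<_j$ and $<'_j$. Both are prefixes. Write $w_{<i}=w_1\cdots w_{i-1}$, and consider a ground element $vy$.

- If $v$ is not an initial segment of $w$, the comparison is decided by two letters of $X$. So $vy$ lies in both prefixes or in neither.
- If $v=w_{<i}$, then $vy\notin P'_j(w)$, while $vy\in P_j(w)$ exactly when $T_j(w_i,y)=1$.

Given a colouring $\chi$, put $\chi_v=(\chi(vy))_{y\in Y}$. The two cases show that
$$\sum_jc_j\big(\chi(P_j(w))-\chi(P'_j(w))\big)=\sum_{i=1}^t(A\chi_{w_{<i}})(w_i).$$
Because the rows are closed under negation, we can choose $w_1,\dots,w_t$ successively so that every term on the right is at least $\operatorname{disc}(A)$. The left side is at most $2\nu(A)\max_P|\chi(P)|$. ∎

## 3. A large determinant with bounded threshold norm

Fix an integer $d\ge1$, and set
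$$b=\lceil\log(2d)\rceil,\qquad h=2db,\qquad N=d\,2^{h-2}.\tag{2}$$

**Proposition 5.** *There is a real $N\times N$ matrix $B$ with $\nu(B)\le16$ and $|\det B|^{1/N}\ge d/(2e)$.*

The proof has four steps.

### Step 1: a comparison function

Define $F:\mathbb Z_4^d\to\{0,\pm1\}$ by
$$F(z)=\sum_{s=1}^d\mathbf 1[z_1=\dots=z_{s-1}=0]\,\sin(\pi z_s/2).$$
Thus $F(0)=0$. Otherwise $F(z)$ is $1$, $0$ or $-1$ according as the first nonzero digit of $z$ is $1$, $2$ or $3$.

Order $\mathbb Z_4^d$ lexicographically, with digits $0<1<2<3$, and let $\xi\in\mathbb Z_4^d$ be uniformly random. If the first nonzero digit of $a-a'$ is $1$, $2$ or $3$, then $a+\xi>a'+\xi$ with probability $3/4$, $1/2$ or $1/4$, respectively. Therefore
$$F(a-a')=2\,\mathbb E_\xi\big(\mathbf 1[a+\xi>a'+\xi]-\mathbf 1[a+\xi<a'+\xi]\big).$$
For fixed $\xi$, both indicators are threshold matrices in $(a,a')$. Hence
$$\nu\big((F(a-a'))_{a,a'}\big)\le4.\tag{3}$$

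For $1\le s\le d$, let
$$R_s=\{m\in\mathbb Z_4^d: m_s\in\{1,3\},\ m_r=0\text{ for all }r>s\}.$$
These sets are disjoint, and $|R_s|=4^s/2$. With $\mathrm i=\sqrt{-1}$, we have on $\mathbb Z_4$ the identities
$$\mathbf 1[z=0]=\tfrac14\sum_{m\in\mathbb Z_4}\mathrm i^{mz},\qquad \sin(\pi z/2)=\frac{\mathrm i^z-\mathrm i^{3z}}{2\mathrm i}.$$
They give
$$F(z)=\sum_{s=1}^d\sum_{m\in R_s}\widehat F(m)\,\mathrm i^{m\cdot z},\qquad |\widehat F(m)|=2\cdot4^{-s}\quad(m\in R_s).\tag{4}$$

We will split at least half of the coefficients at each level $s$ into $2^h4^{-s}$ equal pieces each. The size of a piece will then be independent of $s$.

### Step 2: an affine family of matrices with prescribed ranks

**Lemma 6.** *There are $h\times h$ matrices $L_0,\dots,L_d$ over $\mathbb F_2$ with the following property. For $m\in\mathbb Z_4^d$, put*
$$L(m)=L_0+\sum_{r=1}^d(m_r\bmod2)L_r.$$
*Then, for each $s$, at least half of the vectors $m\in R_s$ satisfy $\operatorname{rank}L(m)=h-2s$.*

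*Proof.* For $u\in\mathbb F_2^b$, let $J(u)$ be the $b\times b$ matrix with diagonal entries $1+u_1,\dots,1+u_b$, ones immediately below the diagonal, and zeros elsewhere. It is invertible exactly when $u=0$. Deleting its first row and last column leaves a triangular matrix with unit diagonal. So $J(u)$ has rank exactly $b-1$ when $u\ne0$.

For $1\le r\le d$, define the window
$$u^{(r)}=(m_r,\dots,m_{r+b-1})\bmod2,$$
where digits beyond position $d$ are zero. Let $L(m)$ be block diagonal, with two copies of $J(u^{(r)})$ for each $r$. This matrix has size $2db=h$ and depends affinely on $m\bmod2$. Its corank is twice the number of nonzero windows.

Take $m$ uniformly in $R_s$.

- The windows with $r>s$ are zero.
- The windows with $s-b<r\le s$ contain the odd digit $m_s$, so they are nonzero.
- Each window with $r\le s-b$ is uniform in $\mathbb F_2^b$, so it is zero with probability $2^{-b}\le1/(2d)$.

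By a union bound, exactly $s$ windows are nonzero with probability at least $1/2$. ∎

Call $m\in R_s$ *good* if $\operatorname{rank}L(m)=h-2s$.

### Step 3: flattening the spectrum

Let $G=\mathbb Z_4^d\times\mathbb F_2^h$. For $t\in\mathbb F_2^h$, define
$$\alpha_t(z,v)=z+2\,(v\cdot L_1t,\dots,v\cdot L_dt),\qquad 
\sigma_t(z,v)=(-1)^{v\cdot L_0t}.$$
Here multiplication by 2 denotes the additive embedding $\mathbb F_2\to\mathbb Z_4$. Both $\alpha_t:G\to\mathbb Z_4^d$ and $\sigma_t:G\to\{\pm1\}$ are homomorphisms. With $t$ uniform, set
$$\Phi(g)=\mathbb E_t\big[\sigma_t(g)F(\alpha_t(g))\big],\qquad Q(g,g')=\Phi(g-g').$$
Then $Q$ is a real matrix, and
$$Q(g,g')=\mathbb E_t\big[\sigma_t(g)\sigma_t(g')F(\alpha_t(g)-\alpha_t(g'))\big].$$
Lemma 3 and (3) give $\nu(Q)\le16$.

Substituting (4) into the definition of $\Phi$, we obtain
$$\Phi(z,v)=\sum_{s=1}^d\sum_{m\in R_s}\widehat F(m)\,\mathrm i^{m\cdot z}\;\mathbb E_t(-1)^{v\cdot L(m)t}.$$
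So the coefficient of the character $\mathrm i^{m\cdot z}(-1)^{v\cdot\eta}$ is
$$\widehat\Phi(m,\eta)=\widehat F(m)\Pr_t[L(m)t=\eta].$$

If $m\in R_s$ is good, then $L(m)t$ is uniform on a set of size $2^{h-2s}$. For every $\eta$ in that set,
$$|\widehat\Phi(m,\eta)|=2\cdot4^{-s}\cdot2^{2s-h}=2^{1-h}=:\lambda .$$
There are at least $4^s/4$ good vectors in $R_s$. Hence the number of Fourier coefficients of modulus $\lambda$ is at least
$$\sum_{s=1}^d\frac{4^s}{4}\,2^{h-2s}=N.$$
The normalized characters of $G$ form an orthonormal eigenbasis for $Q$, with eigenvalues $|G|\widehat\Phi(m,\eta)$. Thus at least $N$ singular values of $Q$ equal $|G|\lambda$.

### Step 4: extracting a submatrix

We use the Cauchy–Binet formula as in [9]. The sum of the squares of all $N\times N$ minors of $Q$ equals the $N$th elementary symmetric polynomial in its squared singular values. It is therefore at least $(|G|\lambda)^{2N}$.

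There are $\binom{|G|}{N}^2\le(e|G|/N)^{2N}$ such minors. So some $N\times N$ submatrix $B$ satisfies
$$|\det B|^{1/N}\ge\frac{N\lambda}{e}=\frac d{2e}.$$
Also $\nu(B)\le\nu(Q)\le16$. This proves Proposition 5. ∎

## 4. Proof of Theorem 1

The next lemma combines the volume argument of Lovász, Spencer and Vesztergombi [7] with a Kronecker product of the kind used by Li and Nikolov [6]. The point for us is that, after normalization, this product increases $\nu$ by only a constant factor.

**Lemma 7.** *Let $B$ be a real $N\times N$ matrix with $\rho=|\det B|^{1/N}>0$, and let $\ell\ge1$ be an integer. There is a matrix $A$ with $2^\ell N$ rows, closed under negation, and at most $\ell N$ columns, such that*
$$\nu(A)\le4\nu(B),\qquad \operatorname{disc}(A)\ge\rho\sqrt\ell/10.$$

*Proof.* Let $\xi$ be uniform in $\{\pm1\}^\ell$, let $S=\sum_i\xi_i$, and put $\kappa=\mathbb E|S|/\ell$. Since $\mathbb ES^2=\ell$ and $\mathbb ES^4\le3\ell^2$, Hölder's inequality gives $\kappa\ge1/\sqrt{3\ell}$. With the convention $\operatorname{sgn}0=1$, symmetry gives
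$$\mathbb E[\operatorname{sgn}(w\cdot\xi)\,\xi_i]=\kappa w_i\qquad(w\in\{\pm1\}^\ell,\ 1\le i\le\ell).$$
By Lemma 3, the matrix
$$A_0\big((x,w),(y,i)\big)=\kappa\,w_i\,B(x,y)$$
therefore satisfies $\nu(A_0)\le4\nu(B)$. Its rows $(x,w)$ and $(x,-w)$ are negatives of each other.

Among the submatrices formed by subsets of the columns of $A_0$, let $A$ have the largest discrepancy, and call that discrepancy $H$. It remains to bound $H$ from below.

Identify a vector indexed by the columns of $A_0$ with an $N\times\ell$ matrix $Z$. Then
$$\|A_0Z\|_\infty=\kappa\max_x\sum_{i=1}^\ell|(BZ)(x,i)|.$$
The unit ball of the $\ell_1$-norm in $\mathbb R^\ell$ has volume $2^\ell/\ell!$. Consequently the compact set $K=\{Z:\|A_0Z\|_\infty\le1\}$ satisfies
$$\operatorname{vol}K=\rho^{-N\ell}\Big(\frac{(2/\kappa)^\ell}{\ell!}\Big)^N\le\Big(\frac{2e}{\rho\kappa\ell}\Big)^{N\ell}.$$

A point of $2^{-j}\mathbb Z^{N\ell}$ can be moved into $2^{-(j-1)}\mathbb Z^{N\ell}$ by adding a vector in $2^{-j}HK$. Indeed, add $2^{-j}$ times an optimal colouring of the coordinates whose numerators are odd. Iterating shows that $\mathbb Z^{N\ell}+HK$ contains every dyadic point. This set is closed, so it is all of $\mathbb R^{N\ell}$. Hence $\operatorname{vol}(HK)\ge1$, and
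$$H\ge\frac{\rho\kappa\ell}{2e}\ge\frac{\rho\sqrt\ell}{2e\sqrt3}\ge\frac{\rho\sqrt\ell}{10}.\qquad∎$$

**Proof of Theorem 1.** For $3\le k<2^{12}$, the claim follows from the Newman–Nikolov bound, which is also reproved at the end of Section 5. So assume $n\ge k\ge2^{12}$.

Let $d\ge1$ be the largest integer with $12d\lceil\log(2d)\rceil\le\log k$, and define $b,h,N$ by (2). Then $2^{6h}\le k$ and $b\le\log\log k$. By maximality, $\log k<12(d+1)(b+1)\le48db$. Therefore
$$\sqrt{d/b}\ \ge\ \frac{\sqrt{\log k}}{7\log\log k}.\tag{5}$$

Apply Lemma 7 with $\ell=h$ to the matrix from Proposition 5. We obtain a matrix $A$ with $M=2^hN\le2^{3h}$ rows, closed under negation, and $N'\le hN\le2^{2h}$ columns, such that
$$\nu(A)\le64,\qquad\operatorname{disc}(A)\ge\frac{d\sqrt h}{55}.\tag{6}$$

Put $t=\lfloor(\log n)/(3h)\rfloor-1$. Since $\log n\ge6h$, we have $t\ge1$ and $t\ge(\log n)/(9h)$. Moreover,
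$$2MN'\le2^{6h}\le k,\qquad N'M^t\le2^{3h(t+1)}\le n.$$
Lemma 4, monotonicity and $h=2db$ now give
$$D_k(n)\ge\frac{\log n}{9h}\cdot\frac{d\sqrt h}{55\cdot128}\ge10^{-5}\sqrt{d/b}\,\log n.$$
Together with (5), this proves the theorem. ∎

*Remark.* The matrix in (6) has $\operatorname{disc}(A)/\nu(A)\ge c\log^{3/2}M/\log\log M$. This is optimal up to the factor $\log\log M$. Indeed, a threshold matrix with $M$ rows has factorization norm $\gamma_2=O(\log M)$, and every matrix with $M\ge2$ rows satisfies $\operatorname{disc}(A)\le C\gamma_2(A)\sqrt{\log M}$; see [10].

## 5. Proof of Theorem 2(a)

We embed many Haar martingales in lexicographic orders. The underlying binary-tree matrix comes from work of Pálvölgyi [13] and Kunisky [5]. Li and Nikolov [6] computed its average discrepancy.

We use the Burkholder square-function inequalities [3] in the following form. Let $1<p<\infty$. For a bounded martingale starting at zero, in discrete time or with continuous paths, the terminal value $S$ and total quadratic variation $[S]$ satisfy
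$$c_p\big\|[S]^{1/2}\big\|_p\le\|S\|_p\le C_p\big\|[S]^{1/2}\big\|_p.\tag{7}$$

**Lemma 8.** *Let $q\ge1$ and $r=200q$. There are $u_1,\dots,u_r\in\{\pm1\}^q$ such that every $x\in\{\pm1\}^q$ satisfies*
$$\frac1r\sum_j|u_j\cdot x|\ge\frac{\sqrt q}{34},\qquad\frac1r\sum_j(u_j\cdot x)^2\le4q.\tag{8}$$

*Proof.* Choose the $u_j$ independently and uniformly. Fix $x$ and put $U_j=u_j\cdot x$.

The Paley–Zygmund inequality gives $\Pr[U_j^2\ge q/2]\ge1/12$. By Chernoff's bound, this event occurs for at least $r/24$ indices, except with probability $e^{-r/96}$. That gives the first inequality.

Comparison with Gaussian moments gives $\mathbb Ee^{U_j^2/(4q)}\le\sqrt2$. So the second inequality fails with probability at most $(\sqrt2/e)^r\le e^{-r/2}$.

Finally, $2^q(e^{-r/96}+e^{-r/2})<1$, so a union bound over $x$ completes the proof. ∎

**Parameters.** The case $n=3$ follows by considering prefixes of size one, so assume $n\ge4$.

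- If $k\ge800$, take $q=\lfloor k/800\rfloor$, $r=200q$, and the vectors from Lemma 8.
- If $3\le k<800$, take $q=r=1$ and $u_1=(1)$.

In both cases (8) holds, $q,r\ge ck$, $2q\le k$ and $4q\le n$. Put $d=\lfloor\log(n/(2q))\rfloor$. Then
$$d\ge\tfrac14\log(2n/k),\qquad n/4<q2^d\le n/2.$$

**The permutations.** Let $Y$ and $Z$ be alphabets of size $q$, disjoint from each other and from $\{0,1\}$. Index the coordinates of each $u_j$ by $Y$, and fix an order on $Z$. The ground set consists of

- the words $vy$, where $v$ is a binary word of length less than $d$ and $y\in Y$;
- the words $wz$, where $w\in\{0,1\}^d$ and $z\in Z$.

There are fewer than $2q2^d\le n$ such words.

For each $j$, split $Y$ into $Y_j^+$ and $Y_j^-$ according to the signs of $u_j$. Order each part arbitrarily, and take the four lexicographic orders induced by
$$\begin{array}{ll}
1.\quad Y_j^+<0<1<Y_j^-,\qquad&2.\quad0<Y_j^+<1<Y_j^-,\\[2pt]
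3.\quad Y_j^-<0<1<Y_j^+,&4.\quad0<Y_j^-<1<Y_j^+.
\end{array}$$
Letters of $Z$ are only ever compared with one another, and for these we use the fixed order.

If $k\ge800$, we have used $4r\le k$ permutations. If $k<800$, orders 3 and 4 coincide, so we have used three. Append elements to the end of every order to reach $n$ elements, and add arbitrary permutations to reach $k$.

**The martingale.** Fix a colouring $\chi$, and write $\chi_v=(\chi(vy))_{y\in Y}$. For a triple $(j,w,z)$, let $P_1,\dots,P_4$ be the prefixes ending at $wz$ in the four orders belonging to $j$. We claim that
$$\chi(P_1)-2\chi(P_2)-\chi(P_3)+2\chi(P_4)=\sum_{i=1}^d(1-2w_i)\,u_j\cdot\chi_{w_{<i}}.\tag{9}$$

Indeed, the coefficient of the element $w_{<i}y$ on the left is $1-2w_i$ if $y\in Y_j^+$, and $-(1-2w_i)$ if $y\in Y_j^-$. Every other element lies in all four prefixes or in none, so its contributions cancel.

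Choose $(j,w,z)$ uniformly. Let $S$ be the value of (9), and put $V_i=u_j\cdot\chi_{w_{<i}}$. Revealing $j$ first and then $w_1,\dots,w_d$ makes the partial sums of $S$ a martingale, with $[S]=\sum_iV_i^2$.

Since $j$ is independent of $w$, (8) gives $\mathbb E|V_i|\ge\sqrt q/34$ and $\mathbb EV_i^2\le4q$. Hence $\mathbb ES^2\le4qd$. By (7) and the Cauchy–Schwarz inequality,
$$\|S\|_{3/2}\ge c\,\mathbb E[S]^{1/2}\ge\frac c{\sqrt d}\sum_i\mathbb E|V_i|\ge c\sqrt{qd}.$$
For any $\theta>0$, Hölder's inequality gives
$$\mathbb E|S|^{3/2}\le\theta^{3/2}+(\mathbb ES^2)^{3/4}\Pr[|S|\ge\theta]^{1/4}.$$
Taking $\theta$ to be a sufficiently small constant multiple of $\sqrt{qd}$, we conclude that $\Pr[|S|\ge\theta]\ge c$.

Whenever $|S|\ge\theta$, one of the four prefixes in (9) has imbalance at least $\theta/6\ge c\sqrt{k\log(2n/k)}$. Different triples give different pairs consisting of a permutation in the family and an endpoint. There are $rq2^d\ge ckn$ triples, so Theorem 2(a) follows. ∎

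*Remark.* Take $q=r=1$ and omit the words $wz$. The three orders are then the preorder, inorder and postorder of a complete binary tree with $2^d-1$ vertices. The left side of (9) becomes $\chi(P_1)-2\chi(P_2)+\chi(P_3)$, and a greedy choice of $w$ makes the right side equal to $d$. This gives $D_3(2^d-1)\ge d/4$, a short proof of the Newman–Nikolov theorem.

## 6. Proof of Theorem 2(b)

The lower bound follows from part (a). For the upper bound we combine the block decomposition of [2, 15] with a Brownian version of the Lovett–Meka walk [8]. By monotonicity of power means, we may assume $p\ge2$.

Fix $k$ permutations. Starting at $0$, we construct a continuous martingale $x$ in $[-1,1]^n$. Call a coordinate *alive* if it lies in $(-1,1)$. We proceed in phases while more than $k$ coordinates are alive.

Suppose a phase starts with $a$ alive coordinates. In each permutation, divide these into consecutive blocks of size $4k$ and a final remainder of size less than $4k$. There are at most $a/4$ full blocks altogether.

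Run standard Brownian motion in the subspace of vectors that are supported on the currently alive coordinates and sum to zero on each full block. Update the subspace whenever a coordinate reaches $\pm1$. End the phase when at most $a/2$ coordinates are alive. There are at most $\log(2n/k)$ phases.

During a phase, the subspace has dimension at least $a/4$. Thus $\|x\|_2^2$ has drift at least $a/4$, while its total increase in the phase is at most $a$. By optional stopping, the conditional expected remaining duration of the phase is always at most 4. Applying Markov's inequality repeatedly, its duration $\tau$ satisfies $\Pr[\tau>8j]\le2^{-j}$ for all integers $j\ge0$. By the triangle inequality, the total duration $T$ of all phases satisfies
$$\|T\|_{p/2}\le C_p\log(2n/k).$$

In each phase, a prefix $P$ consists of full blocks, coordinates frozen before the phase, and fewer than $4k$ other coordinates. The quadratic variation of $x(P)$ therefore grows at rate at most $4k$. By (7), at the end of the last phase,
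$$\|x(P)\|_p\le C_p\sqrt{k\log(2n/k)}.$$

Finally, round the at most $k$ alive coordinates independently and without bias to obtain a colouring $\chi$. Another application of (7), conditional on $x$, gives $\|\chi(P)-x(P)\|_p\le C_p\sqrt k$. Hence
$$\mathbb E\,\frac1{kn}\sum_P|\chi(P)|^p\le\Big(C_p\sqrt{k\log(2n/k)}\Big)^p,$$
and some colouring achieves this bound. ∎
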